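# A short proof that morphisms of hypersurfaces extend to projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:X\to Y$ be a nonconstant morphism of hypersurfaces in $\mathbb P^n$, $n\ge4$, in characteristic zero. Sheppard proved that if $Y$ is smooth and of general type, then $f$ extends to an endomorphism $F$ of $\mathbb P^n$ with $F^{-1}(Y)=X$. We give a one-page proof, by differentiating a polynomial identity and comparing two degrees. The proof works for every smooth $Y$ of degree at least $4$.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic zero and $S=k[x_0,\dots,x_n]$. A *form* is a homogeneous polynomial. A *hypersurface* is the subscheme of $\mathbb P^n$ defined by a nonconstant form. It may be singular, reducible or nonreduced.

**Theorem.** *Let $n\ge4$ and let $f:X\to Y$ be a nonconstant morphism of hypersurfaces in $\mathbb P^n$. Suppose that $Y$ is smooth of degree $e\ge4$. Then there is a morphism $F:\mathbb P^n\to\mathbb P^n$ such that $F|_X=f$ and $F^{-1}(Y)=X$ as schemes. In particular, $\deg X=me$ for an integer $m\geq 1$, and $f$ is given by forms of degree $m$.*

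### Previous results

Sheppard [S1, Theorem 2] proved this when $Y$ is of general type, that is, when $e\ge n+2$. I know of no later proof or improvement of his theorem. His proof has three parts:

1. He uses intersection theory to extend the Hurwitz-type inequality of Amerik, Rovinsky and Van de Ven [ARV] to singular complete intersections.
2. He computes and estimates the Chern numbers in that inequality. This bounds from above the degree of the forms defining $f$.
3. He obtains a conflicting bound from a hyperplane section of the hypersurface residual to $X$ in the preimage of $Y$.

Sheppard asked whether $e\ge2$ suffices, and settled some cases with $e\le n+1$. For example, in $\mathbb P^4$ he treated $e=4$ with $\deg X\le10$, and $e=5$ with $\deg X\le23$ or $\deg X\in\{25,26,29\}$ [S1]. He also treated $e=3$ with $\deg X\le5$ [S1, S2]. Earlier, Paranjape and Srinivas [PS] had treated morphisms between smooth quadrics, and Beauville [B] had treated endomorphisms of smooth hypersurfaces of degree at least $3$.

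### What is new

The Lemma in Section 2 replaces all three parts of Sheppard's proof. Its proof uses no Chern classes and no cohomology, and its only numerical estimate is
$$3(m-1)<m(e-1)\qquad\text{for } e\ge4 .$$
It also weakens the hypothesis $e\ge n+2$ to $e\ge4$. So in characteristic zero it answers Sheppard's question for all targets except quadrics and cubics.

We start, as Sheppard does, by lifting $f$ to forms on $\mathbb P^n$ and considering the residual hypersurface. He then takes exterior powers of the differential on a hyperplane section of that hypersurface [S1, Proposition 2.4]. We work instead on its intersection with $X$, where the pulled-back equation of $Y$ vanishes to second order. This produces a relation of impossibly small degree among the pulled-back partial derivatives. Excluding such a relation by a regular sequence is a classical device, familiar from the proof that a smooth hypersurface of degree at least $3$ has no infinitesimal linear automorphisms.

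### Standard facts used

Besides elementary dimension theory and the cohomology of line bundles on $\mathbb P^n$, we use three textbook results. The first two are also used in [S1].

* **Grothendieck–Lefschetz** [G, Exposé XII, Corollaire 3.7]. If $X\subset\mathbb P^n$ is a hypersurface and $n\ge4$, then $\operatorname{Pic}X$ is generated by $\mathcal O_X(1)$.
* **Generic smoothness** [H, III.10.5]. In characteristic zero, the differential of a morphism of irreducible varieties at a general point has rank equal to the dimension of the image.
* **Macaulay's theorem** [M, §17]. If $n+1$ forms of positive degree in $S$ have no common zero in $\mathbb P^n$, then they form a regular sequence in any order. In particular, each is a nonzerodivisor modulo the other $n$.

## 2. The key lemma

Differentials are taken on the affine space $k^{n+1}$. For a polynomial differential form $\omega$ and an ideal $I\subset S$, we write $\omega\equiv0 \bmod I$ if all coefficients of $\omega$ in the basis $dx_{j_1}\wedge\dots\wedge dx_{j_r}$ lie in $I$.

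**Lemma.** *Let $n\ge4$, and let $G(y_0,\dots,y_n)$ define a smooth hypersurface of degree $e\ge4$. Let $A,B\in S$ be coprime nonconstant forms. Let $F_0,\dots,F_n\in S$ be forms of degree $m\ge1$ with no common zero on $Z=\{A=B=0\}\subset\mathbb P^n$. Then*
$$G(F_0,\dots,F_n)\notin(A,B)^2 .$$

*Proof.* Write $F=(F_0,\dots,F_n)$ and $g_i=(\partial G/\partial y_i)(F)$. The $g_i$ are forms of degree $m(e-1)$. By smoothness, the partial derivatives of $G$ vanish simultaneously only at the origin. So the $g_i$ have no common zero on $Z$.

**Step 1: choose general coordinates.** A linear change $M\in GL_{n+1}(k)$ of the coordinates $y$ replaces $F$ by $MF$ and $G$ by $G\circ M^{-1}$. It replaces $g=(g_0,\dots,g_n)$ by $(M^{T})^{-1}g$ and leaves $G(F)$ unchanged. We claim that after a general such change:

* **(a)** $A,B,g_2,\dots,g_n$ have no common zero in $\mathbb P^n$;
* **(b)** $\omega:=dF_0\wedge dF_1\wedge dF_2\not\equiv0 \bmod (A,B)$.

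For (a), note that $\dim Z=n-2$. So the image of the morphism $g:Z\to\mathbb P^n$ misses a general line. For general $M$, it therefore misses the line on which the last $n-1$ coordinates vanish.

For (b), let $V$ be an irreducible component of the affine cone $\{A=B=0\}\subset k^{n+1}$, with its reduced structure. It has dimension $n-1$. The fibre of $F:V\to k^{n+1}$ over the origin is a single point, so the image also has dimension $n-1$. By generic smoothness, there is a point $z\in V$ at which $dF_0,\dots,dF_n$ span a space of dimension at least $n-1\ge3$. Three general linear combinations of them are then independent at $z$. Thus $\omega(z)\ne0$ for general $M$, while $A(z)=B(z)=0$. This gives (b).

**Step 2: differentiate.** Suppose that $G(F)\in(A,B)^2$. By the chain rule and the Leibniz rule,
$$\sum_{i=0}^n g_i\,dF_i=d\big(G(F)\big)\equiv0 \mod (A,B).$$
Wedge with $dF_0\wedge dF_1$. The terms with $i=0,1$ disappear, and we get
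$$g_2\,\omega\equiv0 \mod (A,B,g_3,\dots,g_n).$$
By (a) and Macaulay's theorem, $g_2$ is a nonzerodivisor modulo this ideal. Hence
$$\omega\equiv0 \mod (A,B,g_3,\dots,g_n).$$
The coefficients of $\omega$ are $3\times3$ minors of the matrix $(\partial F_i/\partial x_j)$. They are homogeneous of degree
$$3(m-1)<m(e-1)=\deg g_i .$$
The generators $g_3,\dots,g_n$ contribute nothing to the ideal in this degree. So $\omega\equiv0 \bmod (A,B)$, contradicting (b). $\square$

## 3. Proof of the Theorem

Let $P$ and $G$ be equations of $X$ and $Y$. Since $H^1(\mathbb P^n,\mathcal O(t))=0$ for all $t$, we have
$$H^0(X,\mathcal O_X(t))=(S/(P))_t\qquad\text{for all } t .$$
By Grothendieck–Lefschetz, $f^*\mathcal O_Y(1)\cong\mathcal O_X(m)$ for some integer $m$. So $f$ is given by forms $F_0,\dots,F_n\in S$ of degree $m$ with no common zero on $X$. We have $m\ge1$ because $f$ is nonconstant. Since $f$ maps to $Y$, there is a form $H$, possibly zero, such that
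$$G(F_0,\dots,F_n)=P\,H. \tag{1}$$

Suppose that $H$ is not a nonzero constant. Then there are coprime nonconstant forms $A,B$ with $P,H\in(A,B)$:

* If $P$ and $H$ are coprime, take $A=P$ and $B=H$.
* Otherwise (this includes $H=0$), take for $A$ a common irreducible factor, and for $B$ a linear form not proportional to $A$.

The set $\{A=B=0\}$ lies in $X$, so the $F_i$ have no common zero on it. But $G(F)=PH\in(A,B)^2$, contradicting the Lemma.

Hence $H$ is a nonzero constant. By (1), a common zero of the $F_i$ in $\mathbb P^n$ would lie on $X$, so there is none. Thus $F=(F_0:\dots:F_n)$ is a morphism $\mathbb P^n\to\mathbb P^n$ extending $f$. Equation (1) now says that $F^{-1}(Y)=X$ as schemes and that $\deg X=me$. $\square$

A smooth hypersurface of general type in $\mathbb P^n$, $n\geq 4$, has degree $e\ge n+2\ge6$. So the Theorem contains Sheppard's theorem in full.

## 4. The remaining degrees

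We make no claim about Sheppard's question for $e=2$ or $e=3$. The Lemma itself fails for $e=3$, as a map studied in [S2] shows. Take $n=4$, $A=x_3$, $B=x_4$, and
$$F=(x_0^3,\;x_1^3,\;x_2^3,\;x_0x_1x_2,\;0),\qquad G=y_0y_1y_2-y_3^3+y_4Q,$$
where $Q$ is a general quadratic form. The $F_i$ have no common zero on $\{A=B=0\}$, and $G(F)=0$.

The cubic $\{G=0\}$ is nevertheless smooth. Away from $y_4=0$ this follows from Bertini's theorem. A singular point with $y_4=0$ would be a zero of $Q$ and one of the three singular points of the surface $y_0y_1y_2=y_3^3$. A general $Q$ vanishes at none of these three points.
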